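\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\med}{\mathrm{med}}

\title[Elementary bilinear estimates for a system of qDNLS]
{An elementary proof of sharp bilinear estimates for a system of
quadratic derivative nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Colin--Colin system of quadratic derivative nonlinear
Schr\"odinger equations when the coefficients allow resonant
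interactions. Hirayama and Kinoshita proved local well-posedness in
$H^s(\R^2)$ for $s\ge 1/2$ and in $H^s(\R^3)$ for $s>1/2$, using angular
decompositions and the nonlinear Loomis--Whitney inequality. We give a
short proof of their theorem which uses neither and treats both
dimensions at once. The bilinear estimate is reduced, by the
Cauchy--Schwarz inequality, to the area of the part of a sphere lying
in a cube or in a slab.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the initial value problem
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline{w})u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline{v}),\\
(u,v,w)|_{t=0}=(u_0,v_0,w_0)
\end{cases}
\end{equation}
for $\C^d$-valued functions $u,v,w$ of $t\ge0$ and $x\in\R^d$, with
$d\in\{2,3\}$ and nonzero real constants $\alpha,\beta,\gamma$.
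Colin and Colin \cite{CC} derived it to describe laser--plasma
interaction and solved it locally in $H^s$ for $s>d/2+3$. The Sobolev
exponent singled out by scaling is $s_c=d/2-1$. The theory at low
regularity is governed by the numbers
\[
\theta:=\alpha\beta\gamma\Big(\frac1\alpha-\frac1\beta-\frac1\gamma\Big),
\qquad
\kappa:=(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma).
\]

We begin with what is known for $d=2,3$. The main difficulty is to
recover the derivative in the nonlinearity. Hirayama \cite{Hi} obtained
well-posedness for $s\ge s_c$ when $\theta>0$, and for $s\ge1$ when
$\theta\le0$ and $\kappa\ne0$. For $\theta<0$ and $\kappa\neq0$ he also
showed that the flow map cannot be $C^2$ if $s<1/2$. Hirayama and
Kinoshita \cite{HK} closed this gap, apart from the scaling critical
case $(d,s)=(3,1/2)$. Their result is Theorem~\ref{main} below. With
Okamoto \cite{HKO}, they later extended the method to $\alpha=\beta$.

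The proof in \cite{HK} follows the scheme developed for the Zakharov
system in \cite{BHHT,BH}. Resonant interactions are decomposed according
to the angle between the frequencies. Nearly parallel pieces are handled
by angularly refined bilinear Strichartz estimates. The other pieces are
handled by the nonlinear Loomis--Whitney inequality \cite{BCW,BHT}, after
a further localization and a transversality computation. The case $d=3$
is reduced to $d=2$ by slicing. More flexible forms of the
Loomis--Whitney inequality are available \cite{KS,KiS}. They too need a
lower bound on the transversality, and this degenerates at the collinear
resonances of \eqref{sys}.

To state the theorem we need Fourier restriction spaces, which go back
to Bourgain \cite{Bo}. The projections $P_N$ and $Q^\sigma_L$ are defined
at the end of this section.

\begin{defn}
For $s,b\in\R$ and $\sigma\ne0$, the spaces $X^{s,b}_\sigma$ and
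$X^{s,\frac12,1}_\sigma$ are the completions of
$\mathcal{S}(\R\times\R^d)$ under
\begin{align*}
\|u\|_{X^{s,b}_\sigma}
&:=\|\LR{\xi}^s\LR{\tau+\sigma|\xi|^2}^b\,\widetilde u\|_{L^2},\\
\|u\|_{X^{s,\frac12,1}_\sigma}
&:=\bigg(\sum_N N^{2s}\Big(\sum_L L^{\frac12}
\|Q_L^\sigma P_Nu\|_{L^2}\Big)^2\bigg)^{\frac12}.
\end{align*}
The restrictions to $[0,T]$ of elements of $X^{s,\frac12,1}_\sigma$ form
the Banach space $X^{s,\frac12,1}_{\sigma,T}$, normed by the infimum over
all extensions. Norms of vector-valued functions are sums over the
components, and
\[
Z^s_T:=X^{s,\frac12,1}_{\alpha,T}\times X^{s,\frac12,1}_{\beta,T}
\times X^{s,\frac12,1}_{\gamma,T}.
\]
\end{defn}

\begin{thm}[Hirayama--Kinoshita \cite{HK}]\label{main}
Suppose that $\theta<0$ and $\kappa\ne0$, and that
\begin{equation}\label{range}
d=2,\ s\ge\tfrac12\qquad\text{or}\qquad d=3,\ s>\tfrac12.
\end{equation}
Then \eqref{sys} is locally well-posed in $H^s$. Namely, for each $r>0$
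there is $T=T(r)>0$ such that every datum with
$\|(u_0,v_0,w_0)\|_{H^s}\le r$ gives rise to a solution
$(u,v,w)\in Z_T^s\subset C([0,T];H^s)$. This is the only solution in
$Z^s_T$, and the map from the ball of data to $Z_T^s$ is Lipschitz
continuous.
\end{thm}

Our contribution is a shorter proof. Two applications of the
Cauchy--Schwarz inequality bound the relevant trilinear form by the
volume of an intersection of three thickened paraboloids. In the
frequency variable, this intersection lies in two spherical shells.
Each shell has radius essentially proportional to the distance of its
center from the origin, and $\kappa\ne0$ allows us to arrange that the
two constants of proportionality differ. Such shells can meet only if
their centers are far apart, and then they meet in a thin slab. Whether
they cross or touch is irrelevant, so no angle has to be considered.
We need no Strichartz estimate and no interpolation. The only result we
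quote is the standard linear estimate in $X^{s,b}$
(Proposition~\ref{linear}).

Several ingredients come from earlier work. The double use of the
Cauchy--Schwarz inequality in Lemma~\ref{cs} is the device by which Koch
and Steinerberger \cite{KS} proved their convolution estimate for
transversal surfaces; see also \cite{KiS}. Localization to cubes and the
reduction to dyadic blocks are standard \cite{Tao}, and we sum the
blocks as in \cite{HK,HKO}. That all three frequencies in a resonant
interaction are comparable was observed in \cite{Hi}. Intersections of
thickened spheres are familiar from bilinear estimates for wave and
Klein--Gordon equations \cite{Se,Sc}. What appears to be new is the
separation of the centers, which lets us apply the device of \cite{KS}
to the whole resonant region without any transversality.

\medskip
\noindent{\bf Notation.}
We write $\widehat f$ and $\widetilde u$ for the Fourier transforms in
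space and in space-time, and $\LR{\cdot}=(1+|\cdot|^2)^{1/2}$. The letters
$N$ and $L$, with or without indices, range over $\{1,2,4,\dots\}$. The
operators $P_N$ and $Q_L^\sigma$ restrict $\widetilde u$ to
$\{N\le\LR{\xi}<2N\}$ and $\{L\le\LR{\tau+\sigma|\xi|^2}<2L\}$. The
smooth cutoffs of \cite{HK} give equivalent norms. Three numbers
$N_1,N_2,N_3$ arranged by size are denoted by
$N_{\min}\le N_{\med}\le N_{\max}$, and likewise for $L_1,L_2,L_3$.
Lebesgue measure is $|\cdot|$ and surface measure in $\R^d$ is $\HH$.
Constants in $\lesssim$ and $\sim$ may depend on $d$, the coefficients
and the fixed exponents.

Section~\ref{sec:bilinear} contains the bilinear estimates, and
Section~\ref{sec:wp} deduces Theorem~\ref{main} from them.

\section{Bilinear estimates}\label{sec:bilinear}

Throughout this section, $d\in\{2,3\}$ and $\sigma_1,\sigma_2,\sigma_3$
are nonzero real numbers with
\begin{equation}\label{coef}
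\mu:=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1<0,\qquad
(\sigma_1+\sigma_2)(\sigma_2+\sigma_3)(\sigma_3+\sigma_1)\ne0.
\end{equation}
Our goal is the following estimate.

\begin{prop}\label{key}
Assume \eqref{range}. There is $b=b(d,s)\in(0,\frac12)$ such that, for
scalar functions $u,v$ and $1\le n\le d$,
\[
\|(\p_nu)v\|_{X^{s,-b}_{-\sigma_3}}+\|u\,\p_nv\|_{X^{s,-b}_{-\sigma_3}}
\lesssim\|u\|_{X^{s,b}_{\sigma_1}}\|v\|_{X^{s,b}_{\sigma_2}}.
\]
\end{prop}

We prepare three elementary lemmas. For nonnegative functions of
$p=(\tau,\xi)\in\R^{1+d}$, set
\[
I(f_1,f_2,f_3):=\iint f_1(p_1)f_2(p_2)f_3(-p_1-p_2)\,dp_1\,dp_2 .
\]
This form is symmetric in its three arguments.

\begin{lemm}[cf.\ \cite{KS}]\label{cs}
Let $f_j\ge0$ vanish outside a compact set $E_j$ for $j=1,2,3$, and put
\[
G(p_1,p_2):=\{p\in E_3:\ -p_1-p\in E_2,\ -p_2-p\in E_1\}.
\]
Then
\[
I(f_1,f_2,f_3)\le\sup_{p_1\in E_1,\,p_2\in E_2}|G(p_1,p_2)|^{\frac12}
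\prod_{j=1}^3\|f_j\|_{L^2}.
\]
\end{lemm}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
(f_1*f_2)(-p)^2\le\int f_1(p_1)^2\one_{E_2}(-p_1-p)\,dp_1
\int f_2(p_2)^2\one_{E_1}(-p_2-p)\,dp_2 .
\]
Integrating over $p\in E_3$ gives
\[
\int_{E_3}(f_1*f_2)(-p)^2\,dp
\le\iint f_1(p_1)^2f_2(p_2)^2\,|G(p_1,p_2)|\,dp_1\,dp_2 .
\]
Since $I=\int_{E_3}f_3(p)\,(f_1*f_2)(-p)\,dp$, a second application of
the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemm}\label{sphere}
Let $\Sigma\subset\R^d$ be a sphere of radius $\rho$, let $Q$ be a cube
of side $\ell$, and let $H$ be the slab between two parallel hyperplanes
at distance $h$. Then
\[
\HH(\Sigma\cap Q)\lesssim\min(\rho,\ell)^{d-1},\qquad
\HH(\Sigma\cap H)\lesssim(\rho h)^{\frac{d-1}2}.
\]
\end{lemm}

\begin{proof}
The first bound is clear. For the second, we may take $\rho=1$ by
scaling. The measure in question is then
$c_d\int_J(1-y^2)^{\frac{d-3}2}dy$ for an interval $J\subset(-1,1)$ of
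length at most $h$. This is $O(h^{1/2})$ if $d=2$ and $O(h)$ if $d=3$.
\end{proof}

\begin{lemm}\label{algebra}
Let $\xi_1+\xi_2+\xi_3=0$ and
$\Omega:=\sigma_1|\xi_1|^2+\sigma_2|\xi_2|^2+\sigma_3|\xi_3|^2$.
If $\{i,j,k\}=\{1,2,3\}$ and $l\in\{1,2,3\}$, then
\begin{gather}
(\sigma_j+\sigma_k)\Omega=|\sigma_j\xi_j-\sigma_k\xi_k|^2+\mu|\xi_i|^2,
\label{identity}\\
|\xi_1|+|\xi_2|+|\xi_3|\sim|\sigma_j\xi_j-\sigma_k\xi_k|+|\xi_l|.
\label{norms}
\end{gather}
\end{lemm}

\begin{proof}
The first formula follows from
\[
(\sigma_j+\sigma_k)(\sigma_j|\xi_j|^2+\sigma_k|\xi_k|^2)
=|\sigma_j\xi_j-\sigma_k\xi_k|^2+\sigma_j\sigma_k|\xi_j+\xi_k|^2 .
\]
As $\sigma_j$, $\sigma_k$ and $\sigma_j+\sigma_k$ are nonzero, the right
side of \eqref{norms} vanishes only if $\xi_1=\xi_2=\xi_3=0$. Hence both
sides are norms on the finite-dimensional space $\{\xi_1+\xi_2+\xi_3=0\}$.
\end{proof}

\subsection{The estimates for dyadic blocks, $2$D and $3$D}

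Part (i) of the next proposition is a form of the bilinear Strichartz
estimate, and it comes out of the proof at no extra cost. Part (ii)
replaces the angular analysis of \cite{HK}.

\begin{prop}\label{block}
There is $\e\in(0,\frac14)$, depending only on $d$ and the $\sigma_j$,
with the following property. For $j=1,2,3$, let $f_j\ge0$ vanish outside
\[
E_j:=\{(\tau,\xi):\ N_j\le\LR{\xi}\le2N_j,\
|\tau+\sigma_j|\xi|^2|\le2L_j\}.
\]
{\rm (i)} For all $N_j$ and $L_j$,
\[
I(f_1,f_2,f_3)\lesssim(L_{\min}L_{\med})^{\frac12}
N_{\min}^{\frac{d-1}2}N_{\max}^{-\frac12}\prod_{j=1}^3\|f_j\|_{L^2}.
\]
{\rm (ii)} If $L_{\max}\le\e N_{\max}^2$, then $I(f_1,f_2,f_3)=0$ unless
$N_{\min}\sim N_{\max}$, and
\[
I(f_1,f_2,f_3)\lesssim(L_{\min}L_{\med})^{\frac12}
L_{\max}^{\frac{d-1}4}N_{\max}^{-\frac12}\prod_{j=1}^3\|f_j\|_{L^2}.
\]
\end{prop}

\begin{proof}
The statement and \eqref{coef} are invariant under permutations of the
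indices. Since $\mu<0$, the $\sigma_j$ do not all have the same sign. We
may therefore assume that $L_1=L_{\max}$ and $\sigma_1\sigma_2<0$. As
$\sigma_1+\sigma_2\ne0$, this gives
\begin{equation}\label{different}
\sigma_1^2\ne\sigma_2^2 .
\end{equation}
Write $N=N_{\max}$. Call a triple in $E_1\times E_2\times E_3$
\emph{admissible} if its sum is zero. For such a triple,
\begin{equation}\label{modsum}
\Omega=\sum_{j=1}^3(\tau_j+\sigma_j|\xi_j|^2),
\qquad\text{so that}\qquad|\Omega|\le6L_1 .
\end{equation}

\medskip
\noindent\underline{Step 1: Reduction to a sphere.}
Let $N_i=N_{\min}$, let $j,k$ be the other two indices, and tile $\R^d$
by cubes $Q$ of side $N_{\min}$. In an admissible triple, $\xi_j\in Q$
implies $\xi_k\in-5Q$, where $5Q$ is the concentric cube of side
$5N_{\min}$. Thus $I$ is the sum over $Q$ of the terms in which $f_j$ and
$f_k$ are replaced by $\one_Q(\xi)f_j$ and $\one_{-5Q}(\xi)f_k$. The cubes
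$5Q$ have bounded overlap, so by the Cauchy--Schwarz inequality it is
enough to estimate one term. In that term each of the three functions
has its $\xi$-support in a cube of side $5N_{\min}$. We may thus replace
$E_3$ by $E_3\cap(\R\times Q_0)$, where $Q_0$ is a closed cube of this
size.

By Lemma~\ref{cs}, it remains to bound the measure of $G=G(p_1,p_2)$ for
fixed $p_1=(\tau_1,\xi_1)\in E_1$ and $p_2=(\tau_2,\xi_2)\in E_2$. We may
assume $G\ne\emptyset$. Let $K\subset Q_0$ be the projection of $G$ to
the $\xi$ variable. Every $p=(\tau,\xi)\in G$ belongs to two admissible
triples,
\[
(p_1,\,-p_1-p,\,p)\qquad\text{and}\qquad(-p_2-p,\,p_2,\,p).
\]
Denote their values of $\Omega$ by $\Omega(\xi)$ and $\Omega'(\xi)$, and
set
\[
a:=-\frac{\sigma_2\xi_1}{\sigma_2+\sigma_3},\quad
a':=-\frac{\sigma_1\xi_2}{\sigma_1+\sigma_3},\quad
m:=-\frac{\mu}{\sigma_2^2},\quad m':=-\frac{\mu}{\sigma_1^2}.
\]
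We have
\begin{equation}\label{radius}
\sigma_3\xi-\sigma_2(-\xi_1-\xi)=(\sigma_2+\sigma_3)(\xi-a),
\end{equation}
and similarly for the second triple. So \eqref{identity} reads
\begin{equation}\label{shells}
\frac{\Omega(\xi)}{\sigma_2+\sigma_3}=|\xi-a|^2-m|a|^2,\qquad
\frac{\Omega'(\xi)}{\sigma_1+\sigma_3}=|\xi-a'|^2-m'|a'|^2 .
\end{equation}

For fixed $\xi$, the conditions $p\in E_3$ and $-p_1-p\in E_2$ confine
$\tau$ to an interval of length $4\min(L_2,L_3)$. By \eqref{modsum},
$\Omega(\xi)$ differs from the constant $\tau_1+\sigma_1|\xi_1|^2$ by at
most $2(L_2+L_3)$. Hence, on $K$, the quantity $|\xi-a|^2$ stays in an
interval of length $O(L_2+L_3)$. Let $\Sigma_\rho$ be the sphere
$\{|\xi-a|=\rho\}$. In polar coordinates about $a$,
\[
|K|=\int_0^\infty\frac{\HH(K\cap\Sigma_\rho)}{\rho}\,\rho\,d\rho
\lesssim(L_2+L_3)\sup_{\rho>0}\frac{\HH(K\cap\Sigma_\rho)}{\rho},
\]
and therefore
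\begin{equation}\label{volume}
|G|\lesssim L_2L_3\,\sup_{\rho>0}\frac{\HH(K\cap\Sigma_\rho)}{\rho}.
\end{equation}

\medskip
\noindent\underline{Step 2: Proof of (i).}
Suppose that $K$ meets $\Sigma_\rho$. Apply \eqref{norms} to the first
triple, with $l$ the index of $N_{\min}$. In view of \eqref{radius}, this
gives $N\lesssim\rho+N_{\min}$. Since $K\subset Q_0$ and $d\ge2$,
Lemma~\ref{sphere} yields
\[
\frac{\HH(K\cap\Sigma_\rho)}{\rho}
\lesssim\frac{\min(\rho,N_{\min})^{d-1}}{\rho}
\lesssim\frac{N_{\min}^{d-1}}{\rho+N_{\min}}
\lesssim\frac{N_{\min}^{d-1}}{N}.
\]
With \eqref{volume} and Lemma~\ref{cs}, this proves (i).

\medskip
\noindent\underline{Step 3: Proof of (ii).}
Now $1\le L_1\le\e N^2$, and in particular $N>2$. The implicit constants
below do not depend on $\e$. For any admissible triple and
$\{i,j,k\}=\{1,2,3\}$, Lemma~\ref{algebra} and \eqref{modsum} give
\[
\big|\,|\sigma_j\xi_j-\sigma_k\xi_k|^2-|\mu||\xi_i|^2\big|\lesssim\e N^2,
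\qquad|\sigma_j\xi_j-\sigma_k\xi_k|+|\xi_i|\sim N .
\]
If $\e$ is small, it follows that
$|\xi_i|\sim|\sigma_j\xi_j-\sigma_k\xi_k|\sim N$. Thus admissible triples
exist only if $N_{\min}\sim N$. Moreover, by \eqref{radius},
\begin{equation}\label{sizes}
|a|\sim N,\qquad|\xi-a|\sim N\quad\text{for }\xi\in K .
\end{equation}

Subtract the two identities in \eqref{shells}. The term $|\xi|^2$
cancels, and \eqref{modsum} shows that every $\xi\in K$ satisfies
\begin{equation}\label{slab}
\big|(a'-a)\cdot\big(2\xi-(1-m')(a+a')\big)+(m'-m)|a|^2\big|\lesssim L_1 .
\end{equation}
Since $|\xi|,|a|,|a'|\lesssim N$ and $K\neq\emptyset$, we deduce
\[
|m'-m|\,|a|^2\lesssim N|a-a'|+\e N^2 .
\]
Here $m\ne m'$ by \eqref{different}, and $|a|\sim N$. For small $\e$ this
forces
\[
|a-a'|\gtrsim N .
\]
So \eqref{slab} places $K$ in a slab of width $O(L_1/N)$. By
\eqref{sizes}, only spheres with $\rho\sim N$ meet $K$.
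Lemma~\ref{sphere} and \eqref{volume} now give
\[
|G|\lesssim L_2L_3\,N^{-1}L_1^{\frac{d-1}2},
\]
and (ii) follows from Lemma~\ref{cs}.
\end{proof}

\begin{rem}
For $d=3$, part (ii) is free of the factor $\log N_{\max}$ that arises in
\cite{HK} from the sum over angles. However, each $L_j$ then appears
with the power $\frac12$, and we make no claim about the endpoint
$(d,s)=(3,\frac12)$.
\end{rem}

\subsection{Proof of Proposition~\ref{key}}

\begin{proof}[Proof of Proposition~\ref{key}]
By \eqref{range} we can fix $\nu\in(\frac14,\frac12)$ with
$\frac d2-2\nu\le s$. Put $\eta:=2\nu-\frac12>0$ and
$b_0:=\frac{1+\nu}3<\frac12$, and take any $b\in(b_0,\frac12)$. We claim
that, for $f_j$ as in Proposition~\ref{block},
\begin{equation}\label{claim}
N_{\max}\,I(f_1,f_2,f_3)\lesssim
N_{\min}^s\Big(\frac{N_{\min}}{N_{\max}}\Big)^{\eta}
\prod_{j=1}^3L_j^{b_0}\|f_j\|_{L^2}.
\end{equation}
Since $(L_{\min}L_{\med})^{1/2}L_{\max}^\nu\le(L_1L_2L_3)^{b_0}$, the
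claim follows from Proposition~\ref{block} and the computations below.

\medskip
\noindent\underline{Case 1: $L_{\max}>\e N_{\max}^2$.}
We use part (i) together with
\[
N_{\min}^{\frac{d-1}2}N_{\max}^{\frac12}
\lesssim L_{\max}^\nu N_{\min}^{\frac{d-1}2}N_{\max}^{-\eta}
=L_{\max}^\nu N_{\min}^{\frac d2-2\nu}
\Big(\frac{N_{\min}}{N_{\max}}\Big)^\eta
\le L_{\max}^\nu N_{\min}^s\Big(\frac{N_{\min}}{N_{\max}}\Big)^\eta .
\]

\noindent\underline{Case 2: $L_{\max}\le\e N_{\max}^2$.}
We use part (ii). We may assume $N_{\min}\sim N_{\max}$, so it is enough
to check that
\[
L_{\max}^{\frac{d-1}4}N_{\max}^{\frac12}\le L_{\max}^\nu N_{\max}^s .
\]
For $d=2$ this holds because $\nu>\frac14$ and $s\ge\frac12$. For $d=3$
it holds because
$L_{\max}^{\frac12-\nu}\le N_{\max}^{1-2\nu}\le N_{\max}^{s-\frac12}$.

\medskip
It remains to sum \eqref{claim}. Let $(s_1,s_2,s_3):=(s,s,-s)$,
$g_1:=|\widetilde u|$ and $g_2:=|\widetilde v|$. For a function $g_j\ge0$,
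write
\[
M_j:=\|\LR{\xi}^{s_j}\LR{\tau+\sigma_j|\xi|^2}^bg_j\|_{L^2},
\]
and let $g_j^{N,L}$ be the restriction of $g_j$ to the set where
$N\le\LR{\xi}<2N$ and $L\le\LR{\tau+\sigma_j|\xi|^2}<2L$. By duality, the
proposition follows if we show that, for every $g_3\ge0$,
\[
J:=\sum_{N_1,N_2,N_3}\ \sum_{L_1,L_2,L_3}N_{\max}\,
I(g_1^{N_1,L_1},g_2^{N_2,L_2},g_3^{N_3,L_3})\lesssim M_1M_2M_3 .
\]
Set $A_j(N):=N^{s_j}\sum_LL^{b_0}\|g_j^{N,L}\|_{L^2}$. Since $b_0<b$, the
Cauchy--Schwarz inequality in $L$ gives $\|A_j\|_{\ell^2}\lesssim M_j$.
Only terms with $N_{\med}\sim N_{\max}$ contribute to $J$, and for these
$N_{\min}N_3\lesssim N_{\min}N_{\med}\le N_1N_2$. Hence \eqref{claim}
implies
\[
J\lesssim\sum_{N_{\med}\sim N_{\max}}
\Big(\frac{N_{\min}}{N_{\max}}\Big)^\eta A_1(N_1)A_2(N_2)A_3(N_3)
\lesssim\prod_{j=1}^3\|A_j\|_{\ell^2}.
\]
In the last step we bounded the factor with the lowest frequency by its
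supremum, summed the geometric series in $N_{\min}$, and applied the
Cauchy--Schwarz inequality to the other two factors.
\end{proof}

\section{Proof of the well-posedness}\label{sec:wp}

The rest is the usual contraction argument. Fix
$\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$. For the following
linear estimates, see \cite[Section~2, in particular Lemma~2.1]{GTV}.

\begin{prop}\label{linear}
Let $s\in\R$, $\sigma\ne0$ and $0\le b<\frac12<b_1\le1-b$. Uniformly in
$0<T\le1$,
\begin{gather*}
\|\chi(t)e^{it\sigma\Delta}\varphi\|_{X^{s,b_1}_\sigma}
\lesssim\|\varphi\|_{H^s},\\
\Big\|\chi\Big(\frac tT\Big)\int_0^te^{i(t-t')\sigma\Delta}F(t')\,dt'
\Big\|_{X^{s,b_1}_\sigma}\lesssim T^{1-b-b_1}\|F\|_{X^{s,-b}_\sigma}.
\end{gather*}
\end{prop}

For such $b$ and $b_1$, the Cauchy--Schwarz inequality (in $L$ and in
$\tau$) and the inclusion $\ell^1\subset\ell^2$ give
\begin{equation}\label{embed}
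X^{s,b_1}_\sigma\hookrightarrow X^{s,\frac12,1}_\sigma\hookrightarrow
X^{s,b}_\sigma\cap C_b(\R;H^s).
\end{equation}

For $U=(u,v,w)$ and $U'=(u',v',w')$, define
\begin{align*}
S(t)U&:=(e^{it\alpha\Delta}u,\,e^{it\beta\Delta}v,\,e^{it\gamma\Delta}w),\\
\mathcal N(U,U')&:=\big(-(\nabla\cdot w)v',\,-(\nabla\cdot\overline w)u',\,
\nabla(u\cdot\overline{v'})\big),\\
\mathcal B(U,U')(t)&:=-i\int_0^tS(t-t')\,\mathcal N(U,U')(t')\,dt'.
\end{align*}
The products make sense at each fixed time. Indeed,
$|\xi_1|\lesssim(\LR{\xi}\LR{\xi_1}\LR{\xi-\xi_1})^{1/2}$ implies
$|\widehat{(\p_nf)g}(\xi)|\lesssim
\LR{\xi}^{1/2}\|f\|_{H^{1/2}}\|g\|_{H^{1/2}}$, so $\mathcal N$ is
continuous from $H^{1/2}\times H^{1/2}$ to $H^{-3}$. Consequently,
$U\in Z^s_T$ solves \eqref{sys} with datum $U_0$ if and only if it is a
fixed point of
\[
\Phi(U):=S(t)U_0+\mathcal B(U,U).
\]

\begin{proof}[Proof of Theorem~\ref{main}]
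Note that $\|\overline f\|_{X^{s,b}_{-\sigma}}=\|f\|_{X^{s,b}_\sigma}$.
The three components of $\mathcal N$ therefore correspond to
\[
(\sigma_1,\sigma_2,\sigma_3)=(\gamma,\beta,-\alpha),\quad
(-\gamma,\alpha,-\beta),\quad(\alpha,-\beta,-\gamma).
\]
In each case $\mu=\theta$ and
$(\sigma_1+\sigma_2)(\sigma_2+\sigma_3)(\sigma_3+\sigma_1)=\pm\kappa$, so
\eqref{coef} holds. Take $b$ from Proposition~\ref{key}, choose
$b_1\in(\frac12,1-b)$, and put $\delta:=1-b-b_1>0$. Apply
Propositions~\ref{key} and~\ref{linear} and \eqref{embed} to extensions
of $U$ and $U'$, and take the infimum over the extensions. For
$0<T\le1$ we obtain
\begin{equation}\label{final}
\|S(t)U_0\|_{Z^s_T}\le C\|U_0\|_{H^s},\qquad
\|\mathcal B(U,U')\|_{Z^s_T}\le CT^\delta\|U\|_{Z^s_T}\|U'\|_{Z^s_T}.
\end{equation}

Let $\|U_0\|_{H^s}\le r$ and $R:=2Cr$, and choose $T\le1$ with
$4CT^\delta R\le1$. The map $\mathcal B$ is bilinear over $\R$. So if $U$
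and $U'$ lie in the closed ball of radius $R$ in $Z^s_T$, then
\[
\|\Phi(U)\|_{Z^s_T}\le\frac R2+\frac R4,\qquad
\|\Phi(U)-\Phi(U')\|_{Z^s_T}\le\frac12\|U-U'\|_{Z^s_T}.
\]
Thus $\Phi$ has a fixed point in this ball. By the same estimates, the
fixed points for two data $U_0$ and $U_0'$ of norm at most $r$ satisfy
\[
\|U-U'\|_{Z^s_T}\le2C\|U_0-U_0'\|_{H^s}.
\]

Finally, let $U,U'\in Z^s_T$ be any two solutions with the same datum,
and let $R'$ bound their norms. By \eqref{final}, they agree on $[0,T']$
whenever $T'\le T$ and $2C(T')^\delta R'<1$. Translating in time and
restricting to a subinterval do not increase the norms. Repeating the
argument finitely many times therefore gives $U=U'$ on $[0,T]$.
\end{proof}

\end{document}
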